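\documentclass[a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{example}[theorem]{Example}
 \newtheorem{problem}[theorem]{Problem}

\newcommand{\field}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title[Biseparable extensions of finite dimensional algebras]{Biseparable extensions of finite dimensional algebras need not be Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez that a biseparable extension need not be Frobenius, of the first or of the second kind. The example is an inclusion of algebras of dimensions $4$ and $13$ over an arbitrary field. It is not even semi Frobenius or quasi-Frobenius, which settles two further problems.
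\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Frobenius extensions of Kasch \cite{Kasch} and of Nakayama and Tsuzuku \cite{NT}, and the separable extensions of Hirata and Sugano \cite{HS}, carry two classical properties of algebras over to noncommutative base rings. Separability often forces the Frobenius property. This happens for algebras over a field, by work of Eilenberg and Nakayama \cite{EN}, for faithful finitely generated projective algebras over a commutative ring, by work of Endo and Watanabe \cite{EW}, and for centrally projective extensions, by a theorem of Sugano \cite{Sugano70}. Caenepeel and Kadison \cite{CK} asked whether it happens for all biseparable extensions and, failing that, whether these are at least quasi-Frobenius. Kadison and Szlach\'anyi confirmed the weaker statement in depth two \cite[Theorem 7.4]{KS}.

G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} found a biseparable extension which is not Frobenius of the first or of the second kind. It has the form $\field_2[x]\subseteq \mathcal{M}_2(\field_8)[x;\sigma,\delta]$, and it is the only earlier counterexample known to us. Their proof goes through a Frobenius criterion for Ore extensions, lifting results for split and for separable extensions, and a computation with tensors of matrices over $\field_8$. Their extension is semi Frobenius, and they ask whether every biseparable extension is.

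Here we observe that each finite dimensional algebra $A$ over a field $\field$ yields a biseparable extension $A\times\field\subseteq \mathcal{M}_2(A)\times\field$, which can be Frobenius only if the linear dual of $A$ is a projective $A$-module. A three dimensional $A$ then answers all the questions above in the negative. Apart from the definitions, the proof uses only that finitely generated projective modules over a local ring are free.

Two ingredients have clear precedents. In \cite[\S 4]{CK}, a block diagonal subring of a ring of infinite matrices gives an extension that is split by a projection onto diagonal blocks, and separable because the subring contains a full corner; that extension is not finitely generated. In \cite[Example 5.1]{GLNS}, the splitting and the separability element both come from the upper left corner of a ring of $2\times 2$ matrices. We use that corner in the same way, and place the obstruction in the opposite one. Our larger ring may also be seen as the endomorphism ring of a bimodule, a source of extensions that goes back to Morita \cite{Morita} and Sugano \cite{Sugano71}.

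Section \ref{sec:prelim} contains the definitions, the problems and the construction. Section \ref{sec:frob} finds the obstruction to the Frobenius property, Section \ref{sec:bisep} proves biseparability, and Section \ref{sec:answer} deduces the theorem. Section \ref{sec:ore} is a complement on which the theorem does not depend. It gives a short verification of the original example of \cite{GLNS}, and corrects the criterion for Ore extensions stated there, one direction of which fails in general.

\section{Preliminaries}\label{sec:prelim}

Rings and subrings are unital. For a ring extension $C\subseteq B$, we write $B^*=\Hom(B_C,C_C)$, which is a $C$-$B$-bimodule under $(c\chi b)(u)=c\chi(bu)$. Symmetrically, ${}^*B=\Hom({}_CB,{}_CC)$ is a $B$-$C$-bimodule.

Suppose that $B$ is finitely generated and projective over $C$ on both sides. The extension is \emph{Frobenius} if $B\cong B^*$ as $C$-$B$-bimodules. It is \emph{$\kappa$-Frobenius}, or \emph{Frobenius of the second kind}, if this holds once the left action of $C$ on $B^*$ is twisted by an automorphism $\kappa$ of $C$. In either case $B\cong B^*$ as right $B$-modules, and an extension with this last property is \emph{right semi Frobenius} \cite[Definition 3.3]{GLNS}. The extension is \emph{left quasi-Frobenius} if the $C$-$B$-bimodule $B^*$ is a direct summand of some $B^n$, see \cite[\S 1]{CK}. Each of these four conditions makes $B^*$ a projective right $B$-module. Left semi Frobenius and right quasi-Frobenius extensions are defined likewise by means of ${}^*B$, which is then a projective left $B$-module.

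The extension is \emph{split} if some $C$-bimodule map $\xi:B\to C$ has $\xi(1)=1$. It is \emph{separable} if some $p\in B\otimes_CB$ satisfies $bp=pb$ for all $b\in B$ and $\mu(p)=1$, where $\mu$ denotes multiplication. It is \emph{biseparable} if it is split, separable, and finitely generated and projective on both sides.

\begin{problem}[{\cite[Problem 3.5]{CK}}]\label{prob:frob}
Must a biseparable extension be Frobenius?
\end{problem}

\begin{problem}[{\cite[Problem 3.8]{CK}, \cite[Problem 5.5]{GLNS}}]\label{prob:weak}
Must it be quasi-Frobenius? Must it be left and right semi Frobenius?
\end{problem}

From now on, $A$ is a nonzero finite dimensional algebra over a field $\field$, and $A^*=\Hom_\field(A,\field)$ is a right $A$-module under $(\varphi a)(a')=\varphi(aa')$. The letters $C$ and $B$ stand for the following subalgebras of $\mathcal{M}_3(A)$:
\begin{equation}\label{eq:ext}
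C=\left\{\begin{pmatrix} a&0&0\\ 0&\lambda&0\\ 0&0&\lambda\end{pmatrix} : a\in A,\ \lambda\in\field\right\}
\ \subseteq\
B=\begin{pmatrix} A&A&0\\ A&A&0\\ 0&0&\field\end{pmatrix}.
\end{equation}
We write $e_{ij}$ for the matrix units and $b_{ij}$ for the entries of a matrix $b$. With $f=e_{22}+e_{33}$, the ring $C$ is the direct sum of its ideals $Ae_{11}$ and $\field f$.

\section{Descending the Frobenius property}\label{sec:frob}

The ring $C$ acts on the corner $Ae_{22}$ of $B$ through scalars only. For this reason $B^*$ contains a copy of the linear dual of $A$.

\begin{proposition}\label{prop:dual}
If $B^*$ is a projective right $B$-module, then $A^*$ is a projective right $A$-module.
\end{proposition}

\begin{proof}
For a right $B$-module $N$, let $a\in A$ act on $Ne_{22}$ as $ae_{22}$. The functor $N\mapsto Ne_{22}$ preserves direct sums and sends $B$ to the free $A$-module $Ae_{12}\oplus Ae_{22}$. Hence $B^*e_{22}$ is a projective $A$-module. Define $\iota:A^*\to B^*e_{22}$ and $\pi:B^*e_{22}\to A^*$ by
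\[
\iota(\varphi)(b)=\varphi(b_{22})f,\qquad \pi(\chi)(a)=\chi(ae_{22})_{22}.
\]
The map $\iota(\varphi)$ is right $C$-linear, because $(bc)_{22}=\lambda b_{22}$ and $fc=\lambda f$ for $c=\diag(a,\lambda,\lambda)$. Since $(ae_{22}b)_{22}=ab_{22}$, we have $\iota(\varphi)ae_{22}=\iota(\varphi a)$, so $\iota$ does take values in $B^*e_{22}$ and is $A$-linear. The map $\pi$ is $A$-linear because $ae_{22}\,a'e_{22}=aa'e_{22}$. Finally $\pi\iota=\operatorname{id}$, so $A^*$ is a direct summand of $B^*e_{22}$.
\end{proof}

\section{Building biseparable extensions}\label{sec:bisep}

Biseparability comes from the other two diagonal entries, and puts no condition on $A$.

\begin{proposition}\label{prop:bisep}
The extension $C\subseteq B$ is biseparable.
\end{proposition}

\begin{proof}
As a right $C$-module, $B$ is the direct sum of its columns. The first is a sum of two copies of $Ae_{11}$, and the other two are finite sums of copies of $\field f$. Since $C=Ae_{11}\oplus\field f$, the module $B_C$ is finitely generated and projective. The same argument with rows applies to ${}_CB$.

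Put $\xi(b)=\diag(b_{11},b_{33},b_{33})$. Then $\xi(1)=1$, and $\xi$ is a $C$-bimodule map because every $c\in C$ is diagonal with $c_{22}=c_{33}$. So the extension is split.

Lastly, let
\[
p=e_{11}\otimes e_{11}+e_{21}\otimes e_{12}+e_{33}\otimes e_{33}\in B\otimes_CB.
\]
Then $\mu(p)=1$, and $p$ commutes with $\field e_{33}$. For $a\in A$ and $i,j\in\{1,2\}$, the element $ae_{11}$ lies in $C$, so
\[
ae_{ij}\,p=e_{i1}(ae_{11})\otimes e_{1j}=e_{i1}\otimes(ae_{11})e_{1j}=p\,ae_{ij}.
\]
Thus $p$ commutes with $B$, and the extension is separable.
\end{proof}

\section{A short answer to the problems}\label{sec:answer}

It only remains to choose $A$.

\begin{theorem}[Answer to Problems \ref{prob:frob} and \ref{prob:weak}]\label{thm:main}
Let $\field$ be any field and $A=\field[s,t]/(s^2,st,t^2)$. Then \eqref{eq:ext} is a biseparable extension of algebras of dimensions $4$ and $13$ which is not Frobenius, of the first or of the second kind. It is neither semi Frobenius nor quasi-Frobenius, on either side.
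\end{theorem}

\begin{proof}
The extension is biseparable by Proposition \ref{prop:bisep}. Any $\varphi\in A^*$ vanishes at some nonzero $v$ in the plane $\field s+\field t$, and then $\varphi v=0$, since $vA=\field v$. So no element of $A^*$ can belong to an $A$-basis, and $A^*$ is not free. As $A$ is local, $A^*$ is not projective. By Proposition \ref{prop:dual}, $B^*$ is not a projective right $B$-module.

Since $A$ is commutative, transposition is an anti-automorphism of $B$ which fixes $C$ pointwise. Hence ${}^*B$ is not a projective left $B$-module either. As noted in Section \ref{sec:prelim}, each of the Frobenius conditions in the statement would make one of these two modules projective.
\end{proof}

\section{Revisiting Ore extensions}\label{sec:ore}

The example of \cite{GLNS} has the additional feature of being free over a polynomial ring, so we include a short proof for it too. Let $\sigma$ be an $\field$-algebra automorphism of $A$ and $\delta$ an $\field$-linear $\sigma$-derivation. Set $R=\field[x]$ and $S=A[x;\sigma,\delta]$, where $xa=\sigma(a)x+\delta(a)$. An $\field$-basis $a_1,\dots,a_r$ of $A$ is a right $R$-basis of $S$. It is also a left $R$-basis, because $x^na$ has leading term $\sigma^n(a)x^n$ and $\sigma$ is bijective.

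\begin{proposition}\label{prop:ore}
Let $\kappa$ be an $\field$-algebra automorphism of $R$. Then $R\subseteq S$ is $\kappa$-Frobenius if and only if there is an $\field$-linear map $\chi:A\to R$ such that the matrix $(\chi(a_ia_j))$ is invertible over $R$ and
\begin{equation}\label{eq:ore}
\chi(\sigma(a))\,x+\chi(\delta(a))=\kappa(x)\,\chi(a)\qquad\text{for all } a\in A.
\end{equation}
\end{proposition}

\begin{proof}
Restriction to $A$ identifies $S^*=\Hom(S_R,R_R)$ with $\Hom_\field(A,R)$. The right $S$-linear maps $S\to S^*$ are the maps $u\mapsto\chi u$ with $\chi\in S^*$. Such a map is left $R$-linear for the twisted action exactly when $\chi x=\kappa(x)\chi$, and evaluating on $A$ turns this into \eqref{eq:ore}. In that case it sends $\sum_i g_ia_i$, with $g_i\in R$, to the functional $a_j\mapsto\sum_i\kappa(g_i)\chi(a_ia_j)$. So it is bijective exactly when $(\chi(a_ia_j))$ is invertible.
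\end{proof}

According to \cite[Theorem 3.7]{GLNS}, $R\subseteq S$ is Frobenius if and only if $A$ has a Frobenius functional $\varepsilon$ with $\varepsilon\sigma=\varepsilon$ and $\varepsilon\delta=0$. Here a Frobenius functional is an element of $A^*$ for which the form $\varepsilon(ab)$ is non-degenerate. The ``if'' part is the case of Proposition \ref{prop:ore} where $\kappa=\operatorname{id}$ and $\chi$ takes values in $\field$. The ``only if'' part fails, since polynomial values cannot always be avoided.

\begin{example}\label{ex:criterion}
Let $\field=\field_2$ and $A=\field_2[t]/(t^4)$, with the automorphism $\sigma(t)=t+t^3$ and the derivation $\delta=t^2\,d/dt$. As $(\sigma(a)-a)\delta(b)=0$ for all $a,b$, the map $\delta$ is also a $\sigma$-derivation. Define
\[
\chi(1)=\chi(t)=0,\qquad \chi(t^2)=x,\qquad \chi(t^3)=1,
\]
and take $\kappa=\operatorname{id}$. Equation \eqref{eq:ore} holds for $a=1,t^2,t^3$, which are fixed by $\sigma$ and killed by $\delta$. For $a=t$ it reads $x+x=0$. The matrix $(\chi(t^{i+j}))_{0\le i,j\le 3}$ has ones on the antidiagonal and zeros below it. Hence $R\subseteq S$ is Frobenius. However, any $\varepsilon\in A^*$ with $\varepsilon\sigma=\varepsilon$ vanishes on the ideal $\field_2t^3$, so it is not a Frobenius functional.
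\end{example}

The ``only if'' part is the direction used in \cite[Example 5.1]{GLNS}. The conclusions drawn there are nevertheless correct, as we now check.

\begin{example}[{The extension of \cite[Examples 5.1 and 5.4]{GLNS}}]\label{ex:original}
Let $\field=\field_2$ and $K=\field_8$, with automorphism $\tau(c)=c^2$ and trace $\Tr:K\to\field_2$. Fix $\omega\in K\setminus\field_2$. Let $A=\mathcal{M}_2(K)$, let $\sigma$ apply $\tau$ to each entry, and let $\delta(X)=MX-\sigma(X)M$, where $M=\diag(0,\omega)$. The element $y=x-M$ satisfies $yX=\sigma(X)y$ for $X\in A$. Therefore
\[
S=\mathcal{M}_2(K[y;\tau]),\qquad x=\diag(y,\,y+\omega).
\]

\emph{The extension is biseparable.} It is free of finite rank on both sides. Send a matrix with upper left entry $\sum_n c_ny^n$ to $\sum_n\Tr(c_n)x^n$. This map is a splitting, because $\Tr\tau=\Tr$ and $\Tr(1)=1$. Next, let $(u_k)$ and $(v_k)$ be bases of $K$ dual under the trace form. The tensor $\sum_k u_k\otimes v_k$ is the usual separability element of $\field_2\subseteq K$. It does not depend on the pair of dual bases, so $\tau\otimes\tau$ fixes it. The element $p=\sum_{i,k}u_ke_{i1}\otimes v_ke_{1i}$ of $S\otimes_RS$ thus has $\mu(p)=1$ and commutes with every $ce_{ij}$, $c\in K$. Since $e_{i1}y=e_{i1}x$ and $xe_{1i}=ye_{1i}$, also
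\[
yp=\sum_{i,k}\tau(u_k)e_{i1}x\otimes v_ke_{1i}
=\sum_{i,k}\tau(u_k)e_{i1}\otimes yv_ke_{1i}
=\sum_{i,k}\tau(u_k)e_{i1}\otimes\tau(v_k)e_{1i}y=py.
\]

\emph{The extension is not $\kappa$-Frobenius for any $\kappa$.} We have $\kappa(x)=x+n$ with $n\in\field_2$. Suppose that $\chi$ is as in Proposition \ref{prop:ore}, and write its values as polynomials in a new central variable $z$. Put $\theta(X)=\Tr(X_{11}+X_{22})$, and extend $\theta$ and $\sigma$ coefficientwise to $A[z]=\mathcal{M}_2(K[z])$. The form $\theta(XY)$ on $A$ is symmetric, non-degenerate and $\sigma$-invariant. In particular, $\chi(X)=\theta(WX)$ for some $W\in A[z]$. The invertible matrix $(\chi(a_ia_j))$ is the matrix of left multiplication by $W$ on $A[z]$ times $(\theta(a_ia_j))$. So $W$ is invertible, and $\det W$ is a nonzero constant. Equation \eqref{eq:ore} says that $\theta\bigl((z-M)W\sigma(X)\bigr)=\theta\bigl(W(z+n-M)X\bigr)$ for all $X\in A$, whence
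\[
(z-M)\,W=\sigma(W)\,(z+n-\sigma(M)).
\]
Taking determinants and comparing roots, we get $\{0,\omega\}=\{n,n+\omega^2\}$. As $\omega\notin\field_2$, this forces $n=0$ and then $\omega=\omega^2$, a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{CK}
S.~Caenepeel and L.~Kadison, \emph{Are biseparable extensions Frobenius?}, K-Theory \textbf{24} (2001), 361--383.

\bibitem{EN}
S.~Eilenberg and T.~Nakayama, \emph{On the dimension of modules and algebras, II}, Nagoya Math. J. \textbf{9} (1955), 1--16.

\bibitem{EW}
S.~Endo and Y.~Watanabe, \emph{On separable algebras over a commutative ring}, Osaka J. Math. \textbf{4} (1967), 233--242.

\bibitem{GLNS}
J.~G\'omez-Torrecillas, F.~J.~Lobillo, G.~Navarro and J.~P.~S\'anchez-Hern\'andez, \emph{Biseparable extensions are not necessarily Frobenius}, Math. Z., doi:10.1007/s00209-020-02523-7; arXiv:1909.09426. Statements are quoted and numbered as in the arXiv text.

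\bibitem{HS}
K.~Hirata and K.~Sugano, \emph{On semisimple extensions and separable extensions over non commutative rings}, J. Math. Soc. Japan \textbf{18} (1966), 360--373.

\bibitem{KS}
L.~Kadison and K.~Szlach\'anyi, \emph{Dual bialgebroids for depth two ring extensions}, arXiv:math/0108067.

\bibitem{Kasch}
F.~Kasch, \emph{Grundlagen einer Theorie der Frobeniuserweiterungen}, Math. Ann. \textbf{127} (1954), 453--474.

\bibitem{Morita}
K.~Morita, \emph{The endomorphism ring theorem for Frobenius extensions}, Math. Z. \textbf{102} (1967), 385--404.

\bibitem{NT}
T.~Nakayama and T.~Tsuzuku, \emph{On Frobenius extensions I}, Nagoya Math. J. \textbf{17} (1960), 89--110.

\bibitem{Sugano70}
K.~Sugano, \emph{Separable extensions and Frobenius extensions}, Osaka J. Math. \textbf{7} (1970), 291--299.

\bibitem{Sugano71}
K.~Sugano, \emph{Note on separability of endomorphism rings}, J. Fac. Sci. Hokkaido Univ. \textbf{21} (1971), 196--208.

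\end{thebibliography}

\end{document}
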